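\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Cov}{Cov}

\title{Intersections of Poisson $k$-flats in hyperbolic space: exact rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an isometry invariant Poisson process of $k$-flats in hyperbolic space $\Hy^d$, and let $F_r^{(m)}$ be the volume of its intersection process of order $m$ in a ball of radius $r$. For $2k>d+1$, this volume is known to have a non-Gaussian infinitely divisible limit after centring and rescaling. The available bounds on the Kolmogorov distance to the limit are of order $e^{-\beta r}$ with $\beta<1$.

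We find the exact asymptotics of this distance for all such $d,k$ and all admissible $m$. It is equivalent to a positive constant times $e^{-r}$, $re^{-2r}$ or $e^{-2r}$, and no other centring or scaling gives a better order. The same rate holds in total variation whenever the intersections have positive dimension. When they are points, we obtain a local limit theorem instead. All of this follows from an expansion of the law of $F_r^{(m)}$ with an explicit first correction term.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small Primary: 60D05, 60F05, Secondary: 53C65, 60E07, 60G55}
\paragraph{\small Keywords.}{\small Poisson process, hyperbolic space, $k$-flat process, Edgeworth expansion, Kolmogorov distance, total variation, local limit theorem}

\section{Introduction}

Poisson processes of flats are among the basic models of stochastic geometry \cite{SW}. In euclidean space, the volumes of their intersection processes in large balls are asymptotically Gaussian \cite{LPST}. In hyperbolic space this can fail, because the few flats passing close to the centre of a large ball may account for a positive proportion of the variance. This paper is about the speed at which the resulting non-Gaussian limit is approached.

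Let $\eta$ be an isometry invariant Poisson process of $k$-flats in $\Hy^d$ with intensity one, and let $m\ge1$ satisfy $d-m(d-k)\ge0$. We write $F_r^{(m)}$ for the sum, over all sets of $m$ flats of $\eta$, of the $(d-m(d-k))$-volume of their intersection within a ball $B_r$ of radius $r$.

Herold, Hug and Th\"ale \cite{HHT} discovered that $F_r^{(m)}$ need not be asymptotically normal. For $m=1$ the limit was identified by Kabluchko, Rosen and Th\"ale \cite{KRT} in the case of hyperplanes, and by Betken, Hug and Th\"ale \cite{BHT} for all $k$ with $2k>d+1$. The latter paper also proves a quantitative central limit theorem for $2k\le d+1$, a range that we do not consider here.

The work closest to ours is that of B\"uhler and Hug \cite{BH}. For $2k>d+1$ and every admissible $m$ they showed that
\[
X_r:=\frac{F_r^{(m)}-\E F_r^{(m)}}{\sigma_r}\xrightarrow{\ D\ }Y,\qquad \sigma_r:=C(d,k,m)\,e^{(k-1)r},
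\]
with an explicit constant $C(d,k,m)$ and an infinitely divisible random variable $Y$ whose law does not depend on $m$. They also bounded the Kolmogorov distance by
\begin{equation}\label{eq:old}
d_K(X_r,Y)\le Ce^{-\beta_{d,k}r},\qquad \beta_{d,k}=\frac{2(2k-d-1)}{k+d+4}<1.
\end{equation}
Their bound has an extra factor $r$ if $d=4$, and $2/3$ in place of $\beta_{d,k}$ if $m\ge2$ and $k=d-1\ge11$. The law of $Y$ in high dimensions was later studied in \cite{BHT2}. We know of no improvement of \eqref{eq:old}, no lower bound, and no result in total variation.

\medskip

We determine the true rate throughout the range $2k>d+1$. Put
\begin{equation}\label{eq:delta}
\delta_r:=\begin{cases}
e^{-r}&:\ 2k=d+2,\text{ or }k=d-1\text{ and }m\ge2,\\
re^{-2r}&:\ 2k=d+3,\text{ unless }k=d-1\text{ and }m\ge2,\\
e^{-2r}&:\ \text{otherwise}.
\end{cases}
\end{equation}
Theorem~\ref{thm:main} shows that $d_K(X_r,Y)/\delta_r$ converges to a positive and finite limit, which it identifies. The same is true of the total variation distance if $d>m(d-k)$. If $d=m(d-k)$, then $F_r^{(m)}$ is an integer and the total variation distance equals one; in this case the theorem gives an expansion of the individual probabilities. By Corollary~\ref{cor:affine}, the order $\delta_r$ cannot be improved by normalizing differently, for instance by the standard deviation.

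\medskip

As in \cite{BH}, we write $X_r=Y_r+W_r$, where $Y_r$ is the first term of the chaos expansion. The rate $\delta_r$ can be as small as $\E W_r^2$, so it is not enough to bound the size of $W_r$. We compute its joint effect with $Y_r$ on the characteristic function. We then show that the characteristic function of $X_r$ is very small at large arguments. The geometric reason is that flats far from the origin fall into exponentially many families which do not intersect one another, and which therefore contribute conditionally independent summands.

The general scheme, a Taylor expansion for small arguments and conditioning for large ones, is familiar from Edgeworth expansions for $U$-statistics \cite{BGZ} and for dependent sums \cite{GH}. Splitting off a uniform component to obtain total variation bounds is also a known device, see \cite{BC}.

\medskip

Section~\ref{sec:prelim} fixes notation and collects known facts. The expansion is stated and proved in Section~\ref{sec:rates}. In Section~\ref{sec:nonzero} we show that its correction term never vanishes, which gives the lower bounds.

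\section{Preliminaries}\label{sec:prelim}

We always assume $k\le d-1$, $2k>d+1$ and $d-m(d-k)\ge0$. We abbreviate $F_r=F_r^{(m)}$ and
\[
n=d-k,\qquad \gamma=2k-d-1\ge1,\qquad k_j=d-jn.
\]
Thus $k-1=n+\gamma$, $d-1=2n+\gamma$ and $k_2=\gamma+1\ge2$. Moreover $k\ge3$, and $k=3$ forces $\gamma=1$.

The radius $r$ is assumed to be large. Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $d,k,m$ and on a moment exponent $p$. We call a quantity \emph{negligible} if it is $O(e^{-Nr})$ for every fixed $N$. Finally, $\omega_j=2\pi^{j/2}/\Gamma(j/2)$ and $\widehat f(t)=\int e^{itx}f(x)\dd x$.

Let $o$ be the centre of $B_r$. For a $j$-flat $L$, let $s(L)$ be its distance from $o$ and let $u(L)\in\mathbb S^{d-1}$ be the direction of its nearest point. The invariant measure $\mu_j$ on $j$-flats is normalized as in \cite{BHT,BH}, so that its image under $(s,u)$ is
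\begin{equation}\label{eq:polar}
\omega_{d-j}\cosh^js\,\sinh^{d-j-1}s\dd s\ \otimes\ (\text{uniform distribution on }\mathbb S^{d-1}).
\end{equation}
The intensity measure of $\eta$ is $\mu=\mu_k$.

If $s=s(L)\le r$, then $L\cap B_r$ is a $j$-ball of radius $\arcosh(\cosh r/\cosh s)\le r-s+\log2$. For $j\ge2$ it can be covered by $O(e^{(j-1)(r-s)})$ unit balls. Its volume is $G_j(\cosh r/\cosh s)$, where
\[
G_0(x)=1,\qquad G_j(x)=\omega_j\int_1^x(y^2-1)^{(j-2)/2}\dd y\quad(j\ge1)
\]
for $x\ge1$. We set $G_j(x)=0$ for $x<1$.

Let $k_j\ge0$. By \cite[Lem.~2.2 and 2.3]{BHT}, almost every $j$-tuple of $k$-flats is either without common point or meets in a $k_j$-flat, and the image of $\mu^j$ under intersection is $b_j\mu_{k_j}$, where
\[
b_j=\Big(\frac{\omega_{d+1}}{\omega_{k+1}}\Big)^j\frac{\omega_{k_j+1}}{\omega_{d+1}}.
\]
We also use the local form of this classical formula. Let $\nu_x$ be the uniform distribution on the $k$-flats through $x$. Let $[E_1,\dots,E_j]_x\in[0,1]$ be the volume spanned by orthonormal bases of the normal spaces of $E_1,\dots,E_j$ at $x$. Then, for measurable $f\ge0$,
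\begin{equation}\label{eq:local}
\int\!\!\int_{E_1\cap\dots\cap E_j}f(x,E_1,\dots,E_j)\,\cH^{k_j}(\mathrm dx)\dd\mu^j
=\int_{\Hy^d}\int f\cdot[E_1,\dots,E_j]_x\dd\nu_x^j\,\cH^d(\mathrm dx).
\end{equation}
Indeed, both sides define invariant measures, so it suffices to compare them for $x$ in a ball about $o$ with radius tending to zero. In the Klein model this reduces \eqref{eq:local} to the euclidean identity, which follows from the coarea formula after fixing the directions of the flats. In particular, the mean of $[E_1,E_2]_x$ is $b_2=\omega_{d+1}\omega_{k_2+1}/\omega_{k+1}^2$.

The constant in $\sigma_r$ is $C(d,k,m)=b_m/(m-1)!$. By \cite[Eq.~(2.3) and (2.10)]{BHT}, the Wiener--It\^o expansion of $X_r$ is $\sum_{j=1}^mI_j(f_j)$, where
\begin{equation}\label{eq:kernel}
f_j(E_1,\dots,E_j)=\frac{(m-1)!}{j!\,(m-j)!\,b_j}\,e^{-(k-1)r}\,\cH^{k_j}(E_1\cap\dots\cap E_j\cap B_r).
\end{equation}
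Put $Y_r=I_1(f_1)$ and $W_r=X_r-Y_r$, so that $W_r=0$ if $m=1$. Define
\[
g_0=\frac{\omega_k}{(k-1)2^{k-1}},\qquad g(s)=g_0\cosh^{1-k}s,\qquad \Phi(x)=\frac{(k-1)G_k(x)}{\omega_kx^{k-1}}.
\]
Then $f_1(E)=g_r(s(E))$ with
\begin{equation}\label{eq:gr}
g_r(s)=g(s)\,(1+e^{-2r})^{k-1}\,\Phi(\cosh r/\cosh s).
\end{equation}
Let $\lambda(\mathrm ds)=\omega_n\cosh^ks\,\sinh^{n-1}s\dd s$ and $q(x)=e^{ix}-1-ix$. The characteristic functions of $Y_r$ and $Y$ are
\[
\varphi_r(t)=\exp\int q(tg_r)\dd\lambda,\qquad \varphi(t)=\exp\int q(tg)\dd\lambda.
\]
It is shown in \cite[Sec.~5.2]{BH}, by an argument of Orey, that $|\varphi(t)|\le Ce^{-c|t|}$. Hence $Y$ has a bounded continuous density $p_Y$. The characteristic function of $X_r$ is denoted by $\chi_r$.

\section{Exact convergence rates}\label{sec:rates}

To describe the correction term, let $a=\frac{(k-1)(k-2)}{2(k-3)}$ if $k\ge4$. If $\gamma=1$, let
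\[
J=\int_0^\infty(1-\Phi(x)^2)\dd x,\qquad
v=2^{1-d}\sum_{j=2}^m\frac{(m-1)!^2\,\omega_{jn}}{j!\,(m-j)!^2\,b_j}\int_1^\infty G_{k_j}(x)^2x^{-d}\dd x.
\]
Define
\begin{align*}
\Psi_1(t)&=\begin{cases}
(g_0^2\omega_nJ-v/2)\,t^2&:\ \gamma=1,\\
4ag_0^2\omega_n\,t^2&:\ \gamma=2,\\
it\int(e^{itg(s)}-1)\,g(s)\,(k-1-4a\cosh^2s)\,\lambda(\mathrm ds)&:\ \gamma\ge3,
\end{cases}\\
\Psi_2(t)&=\frac{(m-1)\,\omega_{\gamma+1}}{\gamma\,2^{\gamma+1}b_2}\,it\,U(t)^2,\qquad
U(t)=\omega_n\int_0^\infty(e^{itg(s)}-1)\sinh^{n-1}s\,\cosh s\dd s.
\end{align*}
The term $\Psi_1$ will appear with the factor $\varepsilon_r$, which equals $e^{-r}$, $re^{-2r}$ or $e^{-2r}$ according as $\gamma=1$, $\gamma=2$ or $\gamma\ge3$. The term $\Psi_2$ will appear with the factor $e^{-nr}$. Note that $\delta_r=\varepsilon_r$ for $m=1$ and $\delta_r=\max\{\varepsilon_r,e^{-nr}\}$ for $m\ge2$. Accordingly, we set
\[
\Psi=\begin{cases}
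\Psi_2&:\ m\ge2,\ n=1,\ \gamma\ge2,\\
\Psi_1+\Psi_2&:\ m\ge2,\text{ and either }n=\gamma=1\text{ or }n=2,\ \gamma\ge3,\\
\Psi_1&:\ \text{otherwise},
\end{cases}
\]
and
\[
h(x)=\frac1{2\pi}\int_\R e^{-itx}\varphi(t)\Psi(t)\dd t,\qquad H(x)=\int_{-\infty}^xh(y)\dd y.
\]

\begin{theorem}\label{thm:main}
Let $2k>d+1$ and $d-m(d-k)\ge0$. The function $h$ is continuous, integrable and not identically zero. As $r\to\infty$, the following holds with $\delta_r$ as in \eqref{eq:delta}.
\begin{enumerate}
\item[(a)] We have $\sup_{x\in\R}|\P(X_r\le x)-\P(Y\le x)-\delta_rH(x)|=o(\delta_r)$. In particular,
\[
d_K(X_r,Y)\sim\|H\|_\infty\,\delta_r.
\]
\item[(b)] If $d>m(d-k)$, then $\sup_B|\P(X_r\in B)-\int_B(p_Y+\delta_rh)\dd x|=o(\delta_r)$, where $B$ runs through the Borel sets. In particular,
\[
d_{TV}(X_r,Y)\sim\tfrac12\|h\|_1\,\delta_r.
\]
\item[(c)] If $d=m(d-k)$, then
\[
\sup_{z\in\mathbb Z}\Big|\sigma_r\P(F_r=z)-(p_Y+\delta_rh)\Big(\frac{z-\E F_r}{\sigma_r}\Big)\Big|=o(\delta_r).
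\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:affine}
Under the assumptions of Theorem~\ref{thm:main},
\[
\inf_{A>0,\,B\in\R}d_K(AF_r^{(m)}+B,\,Y)\asymp\delta_r.
\]
\end{corollary}

\begin{remark}
The rate $\delta_r$ is smaller than the bound \eqref{eq:old} by an exponential factor for all $d,k,m$. For $d=4$ it replaces $re^{-2r/11}$ by $e^{-r}$. If $2k-d$ is fixed and $d\to\infty$, then $\beta_{d,k}\to0$, whereas the true exponent is $1$ or $2$.
\end{remark}

The fact that $h\not\equiv0$, and the corollary, are proved in Section~\ref{sec:nonzero}. The other assertions are proved in this section.

\subsection{Moment bounds}

Write $D_EG=G(\eta\cup\{E\})-G(\eta)$. The next inequality is a direct combination of two standard results.

\begin{lemma}\label{lem:rosenthal}
If $G$ is a square integrable functional of the flats of $\eta$ that meet $B_r$, and $p\ge2$, then
\[
\|G-\E G\|_p\le C_p\max_{\ell\in\{2,p\}}\Big(\int\|D_EG\|_p^\ell\,\mu(\mathrm dE)\Big)^{1/\ell},
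\]
where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Give the flats independent uniform arrival times $\tau\in[0,1]$. By the martingale representation in \cite{LP11}, $G-\E G$ is the compensated Poisson integral of $\xi(\tau,E)=\E[D_EG\mid\mathcal F_{\tau-}]$. Kunita's inequality \cite[Thm.~4.4.23]{App} bounds the $p$-th absolute moment of this integral by a constant times $\E(\int\xi^2)^{p/2}+\E\int|\xi|^p$. Now apply Minkowski's inequality and $\|\xi(\tau,E)\|_p\le\|D_EG\|_p$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $p\ge2$ and $\alpha=\max\{\gamma,(k-1)/2\}$. If $s=s(E)\le r$, then
\begin{equation}\label{eq:DW}
\|D_EW_r\|_p\lesssim(1+r-s)\,e^{\alpha(r-s)-(k-1)r}.
\end{equation}
Moreover,
\begin{equation}\label{eq:W}
\|W_r\|_p\lesssim\begin{cases}e^{-\gamma r/2}&:\ 2n>\gamma,\\ r^2e^{-nr}&:\ 2n\le\gamma.\end{cases}
\end{equation}
In particular, $\|W_r\|_p^2\lesssim\delta_r$ and $\|X_r\|_p\lesssim1$.
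\end{lemma}

\begin{proof}
Let $m\ge2$. We have $\E D_EW_r=0$ and $D_{E'}D_EW_r=\sigma_r^{-1}D_{E'}D_EF_r$. The last difference is the total volume in $B_r$ of the intersections of $L=E\cap E'$ with $m-2$ flats of $\eta$. It vanishes unless $L$ meets $B_r$. In that case $L\cap B_r$ is covered by $O(e^{\gamma(r-s(L))})$ unit balls, for almost every $E'$. Each ball contributes at most $C(1+N)^{m-2}$, where $N$ counts the flats of $\eta$ that meet it and is Poisson with a fixed mean. Hence
\[
\|D_{E'}D_EF_r\|_p\lesssim e^{\gamma(r-s(L))}\,\mathbf 1\{s(L)\le r\}.
\]
For fixed $E$, the image of $\mu$ under $E'\mapsto L$ is a fixed multiple of the invariant measure on the $k_2$-flats of $E\cong\Hy^k$. By \eqref{eq:polar}, the distance $w$ of $L$ from the point of $E$ nearest to $o$ thus has density $O(e^{(k-1)w})$. Also $\cosh s(L)=\cosh s\cosh w$, so $s(L)\ge s+w-\log4$. For $\ell\ge2$ we get
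\[
\int\|D_{E'}D_EF_r\|_p^\ell\,\mu(\mathrm dE')\lesssim\int_0^{r-s+\log4}e^{\ell\gamma(r-s-w)+(k-1)w}\dd w\lesssim(1+r-s)\,e^{\ell\alpha(r-s)}.
\]
Lemma~\ref{lem:rosenthal}, applied to $D_EW_r$, gives \eqref{eq:DW}. A second application gives
\[
\|W_r\|_p\lesssim e^{-(k-1)r}\max_{\ell\in\{2,p\}}\Big(\int_0^r(1+r-s)^\ell e^{\ell\alpha(r-s)+(d-1)s}\dd s\Big)^{1/\ell}.
\]
If $2n>\gamma$, then $\alpha<(d-1)/2$ and the maximum is $O(e^{(d-1)r/2})$. If $2n\le\gamma$, then $\alpha=\gamma\ge(d-1)/2$ and the maximum is $O(r^2e^{\gamma r})$. This proves \eqref{eq:W}, and $\|W_r\|_p^2\lesssim\delta_r$ follows because $\delta_r\ge\max\{e^{-\gamma r},e^{-nr}\}$.

Finally, for any $m$, Lemma~\ref{lem:rosenthal} gives $\|Y_r\|_p\lesssim1$, since $g_r\lesssim g$ and $g$ is bounded and in $L^2(\lambda)$.
\end{proof}

\subsection{Expansion of the characteristic function}

We begin with the first chaos. Put $\kappa=2$ if $k\ge4$, and $\kappa=3/2$ if $k=3$.

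\begin{lemma}\label{lem:Phi}
For $x\ge1$ we have $\Phi(x)\le(1-x^{-2})^{(k-1)/2}$. If $k\ge4$, then $\Phi(x)\ge(1-x^{-2})^a$, and $1-\Phi(x)\sim ax^{-2}$ as $x\to\infty$. For all $s\ge0$,
\begin{equation}\label{eq:gdiff}
0\le1-\frac{g_r(s)}{g(s)}\le1-\Phi\Big(\frac{\cosh r}{\cosh s}\Big)\lesssim\min\{1,e^{-\kappa(r-s)}\}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $x^{k-1}\Phi(x)$ is $(k-1)(x^2-1)^{(k-2)/2}$. The derivatives of $(x^2-1)^{(k-1)/2}$ and $x^{k-1}(1-x^{-2})^a$ are obtained from it by multiplying with
\[
(1-x^{-2})^{-1/2}\ge1\qquad\text{and}\qquad(1-x^{-2})^{1/(k-3)}\Big(1+\frac{x^{-2}}{k-3}\Big)\le1,
\]
respectively. This proves the two inequalities. For $k\ge4$, the asymptotics follow by integrating $(y^2-1)^{(k-2)/2}=y^{k-2}-\frac{k-2}2y^{k-4}+o(y^{k-4})$. For $k=3$ we have $\Phi(x)=\sqrt{1-x^{-2}}-x^{-2}\arcosh x=1-O(x^{-3/2})$. Since $\Phi(\cosh r/\cosh s)\le\tanh^{k-1}r$, \eqref{eq:gdiff} follows from \eqref{eq:gr}.
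\end{proof}

Let $\Delta_r(t)=\int(q(tg_r)-q(tg))\dd\lambda$, so that $\varphi_r=\varphi e^{\Delta_r}$.

\begin{lemma}\label{lem:Delta}
We have $|\Delta_r(t)|+|t\Delta_r'(t)|\lesssim\varepsilon_rt^2$. For each $t$, the ratio $\Delta_r(t)/\varepsilon_r$ converges to $g_0^2\omega_nJt^2$ if $\gamma=1$, and to $\Psi_1(t)$ if $\gamma\ge2$.
\end{lemma}

\begin{proof}
Since $|q'(x)|\le|x|$ and $|q''|=1$, the left-hand side of the first claim is at most $3t^2\int g(g-g_r)\dd\lambda$. We have $g^2\dd\lambda\lesssim e^{-\gamma s}\dd s$, so this integral is $O(\varepsilon_r)$ by \eqref{eq:gdiff}.

Let $\gamma\ge3$. Then $e^{2r}(g_r(s)/g(s)-1)$ is $O(e^{2s})$ and converges to $k-1-4a\cosh^2s$. The limit follows by dominated convergence.

Let $\gamma\le2$. Note that $e^{-\kappa r}=o(\varepsilon_r)$, and that $\int g^2(g-g_r)\dd\lambda=O(e^{-\kappa r})$ by \eqref{eq:gdiff}. Using $|q'(x)+x|\le x^2/2$, we obtain for fixed $t$
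\[
\Delta_r(t)=\frac{t^2}2\int g(s)^2\Big(1-\Phi\Big(\frac{\cosh r}{\cosh s}\Big)^2\Big)\lambda(\mathrm ds)+O(e^{-\kappa r}).
\]
With $y=\cosh s$ we have $g^2\dd\lambda=g_0^2\omega_ny^{-\gamma-1}(1-y^{-2})^{(n-2)/2}\dd y$. Dropping the factor $(1-y^{-2})^{(n-2)/2}$ causes a further error $O(e^{-\kappa r})$, because $\kappa<\gamma+2$. The substitution $x=\cosh r/y$ then turns the integral into
\[
g_0^2\omega_n\cosh^{-\gamma}r\int_0^{\cosh r}x^{\gamma-1}(1-\Phi(x)^2)\dd x.
\]
This is equivalent to $2g_0^2\omega_nJe^{-r}$ if $\gamma=1$, and to $8ag_0^2\omega_nre^{-2r}$ if $\gamma=2$.
\end{proof}

Next we treat the term that is linear in $W_r$. Put $\psi_r(E)=e^{itg_r(s(E))}-1$. The $j$-th chaos kernel of $e^{itY_r}$ is $\varphi_r(t)\psi_r^{\otimes j}/j!$, see \cite[Ch.~18]{LP}. Therefore
\begin{equation}\label{eq:Lambda}
\E[W_re^{itY_r}]=\varphi_r(t)\Lambda_r(t),\qquad\Lambda_r(t):=\sum_{j=2}^m\int f_j\,\psi_r^{\otimes j}\dd\mu^j.
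\end{equation}

\begin{lemma}\label{lem:Lambda}
If $m\ge2$, then $|\Lambda_r(t)|+|t\Lambda_r'(t)|\lesssim e^{-nr}t^2(1+|t|)^{m-2}$, and $e^{nr}\,it\Lambda_r(t)\to\Psi_2(t)$ for each $t$.
\end{lemma}

\begin{proof}
Let $x$ have distance $\rho$ from $o$, and let $e$ be the unit vector at $x$ pointing to $o$. For a $k$-flat $E$ through $x$, let $\tau$ be the length of the projection of $e$ to the normal space of $E$. The hyperbolic law of sines gives
\begin{equation}\label{eq:sine}
\sinh s(E)=\tau\sinh\rho.
\end{equation}
Under $\nu_x$, the variable $\tau$ has density $\frac{\omega_n\omega_k}{\omega_d}\tau^{n-1}(1-\tau^2)^{(k-2)/2}$. Hence $s(E)$ has density
\begin{equation}\label{eq:sdens}
\frac{\omega_n\omega_k}{\omega_d\sinh^n\rho}\,\sinh^{n-1}s\,\cosh s\,\Big(1-\frac{\sinh^2s}{\sinh^2\rho}\Big)^{(k-2)/2},\qquad0<s<\rho.
\end{equation}
As $k-1>n$ and $g$ is bounded, it follows that $\int g(s(E))\,\nu_x(\mathrm dE)\lesssim e^{-n\rho}$.

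Both $|\psi_r|$ and $|t\,\partial_t\psi_r|$ are at most $|t|g$. By \eqref{eq:local} and \eqref{eq:kernel}, the $j$-th summand of $\Lambda_r$, and $t$ times its derivative, are therefore bounded by
\[
C|t|^je^{-(k-1)r}\int_0^re^{(d-1-jn)\rho}\dd\rho.
\]
This is $O(t^2e^{-nr})$ for $j=2$ and $O(|t|^jre^{-(n+1)r})$ for $j\ge3$. It remains to find the limit for $j=2$. By \eqref{eq:local}, that summand equals
\[
\frac{m-1}{2b_2}\,e^{-(k-1)r}\,\omega_d\int_0^r\sinh^\gamma\rho\;K_r(\rho)\dd\rho,\qquad
K_r(\rho)=\sinh^{2n}\rho\int[E_1,E_2]_x\,\psi_r^{\otimes2}\dd\nu_x^2.
\]
The functions $K_r$ are uniformly bounded for fixed $t$. Condition on $s(E_1)$ and $s(E_2)$, and let $\rho\to\infty$. Then $\tau_1,\tau_2\to0$. By invariance under rotations about $e$, the two normal spaces converge in law to independent uniform $n$-dimensional subspaces of $e^\perp$. So the conditional mean of $[E_1,E_2]_x$ tends to the constant $b_2$ for the pair $(d-1,k-1)$, which is $\omega_d\omega_{\gamma+1}/\omega_k^2$. By \eqref{eq:sdens} and dominated convergence,
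\[
K_r(\rho)\to\frac{\omega_{\gamma+1}}{\omega_d}\,U(t)^2\qquad\text{as }r,\rho\to\infty.
\]
Since $\int_0^r\sinh^\gamma\rho\dd\rho\sim e^{\gamma r}/(\gamma2^\gamma)$, the claim follows.
\end{proof}

The term that is quadratic in $W_r$ is almost independent of $Y_r$.

\begin{lemma}\label{lem:quad}
If $\gamma=1$, then $\E W_r^2/\delta_r\to v$. If $\gamma\ge2$, then $\E W_r^2/\delta_r\to0$. In both cases,
\[
\big|\E[W_r^2e^{itY_r}]-\varphi_r(t)\E W_r^2\big|\lesssim\delta_re^{-r/5}(1+|t|).
\]
\end{lemma}

\begin{proof}
Let $m\ge2$. For $\gamma\ge2$ the limit follows from \eqref{eq:W}. For $\gamma=1$ we have $2(k-1)=d$, so \eqref{eq:kernel} gives
\[
\E W_r^2=e^{-dr}\sum_{j=2}^m\frac{(m-1)!^2}{j!\,(m-j)!^2\,b_j}\int\cH^{k_j}(L\cap B_r)^2\,\mu_{k_j}(\mathrm dL).
\]
Insert \eqref{eq:polar} and substitute $x=e^{r-s}$. We have $\cosh r/\cosh s\le x$, with convergence to $x$ as $r\to\infty$. Since $k_j\le2$ and $d\ge4$, dominated convergence applies and gives $e^r\E W_r^2\to v$.

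If $2n\le\gamma$, the last assertion follows from \eqref{eq:W}. So let $2n>\gamma$. Let $W'$ be the conditional expectation of $W_r$ given the flats with $s(E)>r/2$. Let $Y'$ be the compensated sum of $f_1$ over the other flats. Then $W'$ and $Y'$ are independent, and
\[
\|Y_r-Y'\|_2^2\le\int_{r/2}^\infty g^2\dd\lambda\lesssim e^{-r/2}.
\]
Apply the Poincar\'e inequality \cite[Thm.~18.7]{LP} conditionally. With \eqref{eq:DW} and $d-1-2\alpha=\min\{2n-\gamma,n\}\ge1$, it gives
\[
\|W_r-W'\|_2^2\le\int_{\{s(E)\le r/2\}}\|D_EW_r\|_2^2\,\mu(\mathrm dE)\lesssim r^2e^{-\gamma r-r/2}.
\]
The quantity to be bounded is the modulus of
\[
\Cov(W_r^2,e^{itY_r}-e^{itY'})+\Cov(W_r^2-W'^2,e^{itY'}).
\]
It is at most
\[
|t|\,\|W_r\|_4^2\,\|Y_r-Y'\|_2+4\|W_r\|_2\|W_r-W'\|_2\lesssim(1+|t|)\,re^{-\gamma r-r/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
The functions $\Psi_r(t)=\delta_r^{-1}\big(\Delta_r(t)+it\Lambda_r(t)-\frac{t^2}2\E W_r^2\big)$ converge pointwise to $\Psi$. For all $t\in\R$,
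\begin{align}
|\Psi_r(t)|+|t\Psi_r'(t)|&\lesssim t^2(1+|t|)^{m-1},\label{eq:Psibound}\\
|\chi_r(t)-\varphi(t)(1+\delta_r\Psi_r(t))|&\lesssim\delta_re^{-r/5}\,t^2(1+|t|)^{m+1}.\label{eq:small}
\end{align}
\end{proposition}

\begin{proof}
The convergence and \eqref{eq:Psibound} follow from the last three lemmas. Expand $e^{itW_r}$ to second order. Using \eqref{eq:Lambda}, Lemma~\ref{lem:quad} and $\E|W_r|^3\lesssim\delta_r^{3/2}$, we get
\[
\chi_r(t)=\varphi_r(t)\Big(1+it\Lambda_r(t)-\frac{t^2}2\E W_r^2\Big)+O\big(\delta_re^{-r/5}t^2(1+|t|)\big).
\]
The exponents of $\varphi_r$ and $\varphi$ have nonpositive real parts. Hence $|\varphi_r-\varphi|\le|\Delta_r|$ and $|\varphi_r-\varphi(1+\Delta_r)|\le|\Delta_r|^2$. As $|\Delta_r(t)|\lesssim\varepsilon_rt^2$ and $\varepsilon_r\le\delta_r\le e^{-r}$, this gives \eqref{eq:small}.
\end{proof}

\subsection{Bounds for large arguments}

Put $T_r=e^{3(k-1)r/4}$. Then $T_r^{-1}=o(\delta_r)$, since $\delta_r=e^{-r}$ if $k=3$ and $\delta_r\ge e^{-2r}$ in general.

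\begin{lemma}\label{lem:medium}
For each fixed $\epsilon\in(0,1)$, the supremum of $|\chi_r(t)|$ over $e^{\epsilon r}\le|t|\le T_r$ is negligible.
\end{lemma}

\begin{proof}
All estimates below are uniform in $t$. Define $s$ by $|t|g(s)=1$, so that $\epsilon r/k\le s\le4r/5-1$. Let $s(E)\in[s,s+1]$. By \eqref{eq:gdiff}, $c_0\le|t|g_r(s(E))\le1$ for a constant $c_0>0$. By \eqref{eq:DW} and $k-1-\alpha\ge1$, we have $|t|\,\|D_EW_r\|_p\lesssim re^{-r/5}$ for every $p$. Since $D_EX_r=g_r(s(E))+D_EW_r$, Markov's inequality shows that
\begin{equation}\label{eq:bad}
\P\big(|t|D_EX_r\notin[c_0/2,2]\big)\quad\text{is negligible.}
\end{equation}

In the Klein model, $E$ lies in the hyperplane $\{\langle x,u(E)\rangle=\tanh s(E)\}$. Its points therefore satisfy $|x-u(E)|^2\le2-2\tanh s\le4e^{-2s}$. Choose $M\asymp e^{(d-1)s}$ unit vectors $u_l$ at mutual distances greater than $6e^{-s}$, and put
\[
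A_l=\{E:s(E)\in[s,s+1],\ |u(E)-u_l|\le e^{-s}\}.
\]
Flats from different sets $A_l$ are disjoint. By \eqref{eq:polar}, all $A_l$ have the same measure $\theta\asymp1$.

Let $\eta'$ consist of the flats of $\eta$ outside $\bigcup_lA_l$. By disjointness,
\[
X_r=X_r(\eta')+\sum_{l=1}^M\xi_l,\qquad\xi_l=X_r(\eta'\cup(\eta\cap A_l))-X_r(\eta'),
\]
and the $\xi_l$ are independent given $\eta'$.

Call $E\in A_l$ \emph{bad} if $|t|D_EX_r(\eta')\notin[c_0/2,2]$. We have $D_EX_r(\eta')=D_EX_r(\eta)$ on the event $\eta\cap A_l=\emptyset$, which is independent of $\eta'$ and has probability $e^{-\theta}$. By \eqref{eq:bad}, the expected $\mu$-measure of all bad flats is negligible. So this measure is at most $\theta/2$, except on an event of negligible probability that depends only on $\eta'$. Off that event, we distinguish whether $A_l$ contains zero, one or more flats of $\eta$, and obtain
\[
\big|\E[e^{it\xi_l}\mid\eta']\big|\le1-e^{-\theta}(1+\theta)+e^{-\theta}\int_{A_l}\big|\theta^{-1}+e^{itD_EX_r(\eta')}\big|\,\mu(\mathrm dE)\le1-c.
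\]
Finally, $(1-c)^M$ is negligible because $s\ge\epsilon r/k$.
\end{proof}

For parts (b) and (c) of the theorem we need to control all larger arguments as well. Here we use flats that barely meet $B_r$.

\begin{lemma}\label{lem:large}
The law of $F_r$ is the sum of a nonnegative measure of negligible mass and a nonnegative measure $P_r$ such that
\[
|\widehat P_r(y)|\le(1+cy^2)^{-M},\qquad M\asymp e^{(d-1)r}.
\]
The bound holds for all $y\in\R$ if $k_m\ge1$, and for $|y|\le\pi$ if $k_m=0$.
\end{lemma}

\begin{proof}
Let $R$ be a large constant. Choose $M_1\asymp e^{(d-1)r}$ points $x_l\in\partial B_r$, with directions $u_l$, at mutual distances greater than $2R$. Let $Q_l$ be the set of points of $B_r$ within distance $R$ of $x_l$, and put
\[
A_l=\{E:\emptyset\ne E\cap B_r\subset Q_l\}.
\]
These sets are disjoint, and $\mu(A_l)\lesssim1$.

\emph{Step 1.} We claim that the law of $F_r(\eta\cap A_l)$ dominates $c_1\mathcal U$ for a constant $c_1>0$. Here $\mathcal U$ is the uniform distribution on a fixed interval if $k_m\ge1$, and on $\{0,1\}$ if $k_m=0$.

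On the event that $A_l$ contains exactly $m$ flats of $\eta$, their law is $e^{-\mu(A_l)}\mu^m/m!$ restricted to $A_l^m$. Disintegrate $\mu^m$ equivariantly with respect to the intersection $L=E_1\cap\dots\cap E_m$, whose image measure is $b_m\mu_{k_m}$. Consider those $L$ for which
\[
s(L)\in[r-2,r-1],\qquad|u(L)-u_l|\le e^{-r}.
\]
The point $x\in L$ nearest to $o$ is within distance $3$ of $x_l$, and the direction from $x$ to $o$ is normal to $L$.

Given $L$, the normal space of each $E_j$ at $x$ is a uniform $n$-dimensional subspace of the normal space of $L$. This follows from invariance under the isometries that fix $L$ pointwise. Hence there is a constant $\tau_0>0$ such that, with conditional probability at least $1/2$, the quantity $\tau$ in \eqref{eq:sine} is at least $\tau_0$ for all $E_j$. In that case $s(E_j)\ge r-C$, so $E_j\cap B_r$ has bounded diameter and contains $x$. Thus $E_j\in A_l$ for all $j$, once $R$ is fixed large enough.

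By \eqref{eq:polar}, for the flats $L$ considered, $s(L)$ has a density bounded below on $[r-2,r-1]$. If $k_m\ge1$, the map $s\mapsto G_{k_m}(\cosh r/\cosh s)$ is monotone there with uniformly bounded derivative, and its range converges to $[G_{k_m}(e),G_{k_m}(e^2)]$. This proves the claim for $k_m\ge1$. If $k_m=0$, the configurations just described give the value $1$, and the empty configuration gives the value $0$.

\emph{Step 2.} Let $\eta'$ consist of the flats of $\eta$ outside $\bigcup_lA_l$. Call $l$ \emph{vacant} if no flat of $\eta'$ meets $Q_l$, and let $V$ be the number of vacant indices. Each index is vacant with probability at least $c$, so $\E V\asymp e^{(d-1)r}$. A flat $E$ meets $O(e^{(k-1)(r-s(E))})$ of the sets $Q_l$, and none if $s(E)>r$. As $2(k-1)>d-1$, Lemma~\ref{lem:rosenthal} gives $\|V-\E V\|_p\lesssim e^{(k-1)r}$ for every $p$. Hence $\P(V<\E V/2)$ is negligible.

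\emph{Step 3.} Flats from different sets $A_l$ do not meet in $B_r$. Given $\eta'$, the variable $F_r-F_r(\eta')$ is thus a sum of independent contributions of the sets $A_l$. For vacant $l$, the contribution is $F_r(\eta\cap A_l)$. By Step 1 we can generate it by tossing an independent coin with success probability $c_1$ and sampling from $\mathcal U$ in case of success.

Let $M=\lfloor c_1\E V/8\rfloor$. By Step 2 and Chernoff's bound, the probability of fewer than $2M$ successes is negligible. Let $P_r$ be the law of $F_r$ restricted to the event of at least $2M$ successes. Conditioning on $\eta'$ and the coins gives $|\widehat P_r|\le|\widehat{\mathcal U}|^{2M}$. Finally, $|\widehat{\mathcal U}(y)|^2\le(1+cy^2)^{-1}$ in the stated range of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $h_r$ be the inverse Fourier transform of $\varphi\Psi_r$. By Proposition~\ref{prop:small} and the decay of $\varphi$, we have $h_r\to h$ uniformly. Since $|\varphi'(t)|\lesssim|t\varphi(t)|$, \eqref{eq:Psibound} and Plancherel's theorem give $\|xh_r(x)\|_2\lesssim1$. By the Cauchy--Schwarz inequality,
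\begin{equation}\label{eq:tail}
\int_{|x|>K}|h_r(x)|\dd x\lesssim K^{-1/2}.
\end{equation}
It follows that $h$ is integrable, $\|h_r-h\|_1\to0$ and $\int h=\Psi(0)=0$. So it suffices to prove the three expansions with $h_r$ in place of $h$.

Put $w_r=p_Y+\delta_rh_r$ and $\epsilon=1/(10(m+4))$. Use \eqref{eq:small} for $|t|\le e^{\epsilon r}$. For larger $|t|$, use Lemma~\ref{lem:medium} and the exponential decay of $\widehat w_r$. This gives
\begin{equation}\label{eq:key}
\int_{-T_r}^{T_r}\big(1+|t|^{-1}\big)\,|\chi_r(t)-\widehat w_r(t)|\dd t\lesssim\delta_re^{-r/10}.
\end{equation}

(a) Esseen's smoothing inequality for signed densities \cite[Sec.~XVI.3]{Feller} states that
\[
\sup_x\Big|\P(X_r\le x)-\int_{-\infty}^xw_r\Big|\le\frac1\pi\int_{-T_r}^{T_r}\frac{|\chi_r(t)-\widehat w_r(t)|}{|t|}\dd t+\frac{24\|w_r\|_\infty}{\pi T_r}.
\]
The right-hand side is $o(\delta_r)$.

(b) Let $\widetilde P_r$ be the image of $P_r$ under $z\mapsto(z-\E F_r)/\sigma_r$. Its Fourier transform differs from $\chi_r$ by a negligible amount, uniformly in $t$. Moreover,
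\[
\int_{|t|>T_r}(1+ct^2/\sigma_r^2)^{-M}\dd t\lesssim\sigma_r(1+cT_r^2/\sigma_r^2)^{1-M}.
\]
This is negligible, since $MT_r^2/\sigma_r^2\gtrsim e^r$. By \eqref{eq:key} and Fourier inversion, $\widetilde P_r$ has a density $p_r$ with
\[
\|p_r-w_r\|_\infty\lesssim\delta_re^{-r/10}.
\]
The integral of $|p_r-w_r|$ over $|x|\le e^{r/20}$ is therefore $o(\delta_r)$. Outside this interval, $p_r$ and $p_Y$ have negligible mass, because $X_r$ has bounded moments of all orders, and hence so does $Y$. The function $\delta_rh_r$ contributes $o(\delta_r)$ there by \eqref{eq:tail}. Thus $\|p_r-w_r\|_1=o(\delta_r)$, as required.

(c) The measure $P_r$ is concentrated on $\mathbb Z$. For $z\in\mathbb Z$ and $x=(z-\E F_r)/\sigma_r$,
\[
\sigma_rP_r(\{z\})=\frac1{2\pi}\int_{-\pi\sigma_r}^{\pi\sigma_r}e^{-itx}\Big(\int e^{ity}\,\widetilde P_r(\mathrm dy)\Big)\dd t.
\]
By the estimates in (b), this equals $w_r(x)+O(\delta_re^{-r/10})$. Replacing $P_r(\{z\})$ by $\P(F_r=z)$ causes a negligible error. \qed

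\section{The correction term does not vanish}\label{sec:nonzero}

The terms that make up $\Psi$ could cancel. This is a real possibility when $\gamma=1$: the variance that $Y_r$ lacks compared with $Y$ is then of the same order as the variance added by $W_r$. We exclude cancellation in a form that also covers changes of location and scale.

\begin{proposition}\label{prop:nonzero}
There are no $c_1,c_2\in\R$ such that $\Psi(t)=ic_1t+c_2t\varphi'(t)/\varphi(t)$ for all $t$. In particular, $h\not\equiv0$.
\end{proposition}

\begin{proof}
Suppose that there are such constants, and put
\[
\Theta(t)=t\varphi'(t)/\varphi(t)=it\int(e^{itg}-1)g\dd\lambda.
\]
Since $\Psi$ and $\Theta$ are $O(t^2)$ at zero, $c_1=0$. The functions $\Psi_1$, $\Psi_2$ and $\Theta$ are entire. At $t=-iy$ with $y\to\infty$ we have $|\Psi_1|+|\Theta|\lesssim y^2e^{g_0y}$, whereas $U(-iy)\gtrsim e^{3g_0y/4}$. This gives a contradiction whenever $\Psi_2$ occurs in $\Psi$. So we may assume $\Psi=\Psi_1$.

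If $\gamma\ge3$, divide the assumed identity by $t$ and differentiate. This shows that the image under $g$ of the finite signed measure $g^2(k-1-c_2-4a\cosh^2s)\dd\lambda$ has Fourier transform zero. That is impossible, since $g$ is injective.

If $\gamma\le2$, then $\Psi_1$ is a multiple of $t^2$, while the coefficient of $t^3$ in $\Theta$ is nonzero. Hence $c_2=0$ and $\Psi_1\equiv0$. This is false if $\gamma=2$ or $m=1$.

There remains the case $\gamma=1$, $m\ge2$, $n\ge2$. Here $k=n+2$ and $d=2n+2$. The condition $k_m\ge0$ leaves only $m=2$, or $m=3$ and $n=2$. We have to show that
\[
S:=2^dg_0^2\omega_nJ=\frac{\omega_n\omega_{n+2}^2J}{(n+1)^2}
\]
differs from $2^{d-1}v$. If $m=2$, then $G_2(x)=2\pi(x-1)$ and $\omega_{j+2}=2\pi\omega_j/j$ show that $2^{d-1}v$ equals
\[
S':=\frac{\omega_{2n}\,\omega_{n+3}^2}{4n(2n-1)\,\omega_{2n+1}}.
\]
Log-convexity of $\Gamma$ gives $\sqrt{x-1/2}\le\Gamma(x+\frac12)/\Gamma(x)\le\sqrt x$, and hence
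\begin{equation}\label{eq:omega}
\frac{j-1}{2\pi}\le\Big(\frac{\omega_j}{\omega_{j+1}}\Big)^2\le\frac j{2\pi}.
\end{equation}
By Lemma~\ref{lem:Phi} and $2a\le k+2$, we have $(1-x^{-2})_+^{n+4}\le\Phi(x)^2\le(1-x^{-2})_+^{n+1}$. Integration by parts gives
\[
\int_0^\infty\big(1-(1-x^{-2})_+^l\big)\dd x=\sqrt\pi\,\frac{\Gamma(l+1)}{\Gamma(l+1/2)}.
\]
Therefore $\sqrt{\pi(n+1)}\le J\le\sqrt{\pi(n+9/2)}$. Together with \eqref{eq:omega}, this yields
\[
(4n-2)\sqrt{\frac n{n+1}}\;\omega_n\le\frac S{S'}\le(4n+8)\,\omega_n.
\]
Note that $0.012<\omega_{26}=2\pi^{13}/12!<0.0122$. The lower bound is log-concave in $n$. It exceeds $30$ at $n=2$ and $1.19$ at $n=26$. Hence $S>S'$ for $2\le n\le26$. By \eqref{eq:omega}, $\omega_{27}<0.0062$ and $\omega_{n+1}<\omega_n/2$ for $n\ge27$. So the upper bound is less than $0.72$ for all $n\ge27$, and there $S<S'$. This settles the case $m=2$.

If $m=3$ and $n=2$, then $S'=2\pi^4/9$ and $b_3=3/25$. Thus $2^{d-1}v=4S'+10\pi^3/9<6S'<S$.
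\end{proof}

\begin{remark}
Some numerical input is unavoidable in the last case. Replacing $\mu$ by $\vartheta\mu$ multiplies $S/S'$ by $\vartheta$. For $\gamma=1$, $m=2$ and each $n\ge2$, the two variance terms therefore do cancel at one intensity $\vartheta$. The proof shows that this intensity is never one.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
The upper bound is contained in Theorem~\ref{thm:main}. If the lower bound fails, there are $A_r>0$ and $B_r'\in\R$ such that $d_K(A_rX_r+B_r',Y)=o(\delta_r)$ along a sequence $r\to\infty$. By Theorem~\ref{thm:main}(a),
\[
\P(Y\le A_rx+B_r')-\P(Y\le x)=\delta_rH(x)+o(\delta_r)\qquad\text{for all }x.
\]
Applying this at two points where $p_Y>0$ shows that $A_r-1$ and $B_r'$ are $O(\delta_r)$. Along a subsequence, $(A_r-1)/\delta_r\to c_2$ and $B_r'/\delta_r\to c_1$, so $H(x)=(c_1+c_2x)p_Y(x)$. Taking Fourier transforms gives $\varphi\Psi=-ic_1t\varphi-c_2t\varphi'$. This contradicts Proposition~\ref{prop:nonzero}.
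\end{proof}

\end{document}
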